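\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\it Proof:} }{\hfill $\Box$\medskip}

\begin{document}

\title{A short proof of duality for systems of Temple class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Agafonov's theorem: a nondiagonalizable 3-component system of conservation laws of Temple class has two additional conservation laws, and it is dual to the system with constant characteristic speeds defined by a maximal rank 3-web of curves in space. The proof rests on one observation: the squares of the three characteristic forms can be scaled so that their differences are Hessians. This gives the conservation laws and the Abelian relations at once, with no classification of structure equations and no algebraization theorem. As a supplement, we derive the cubic hypersurface of Blaschke and Walberer.
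\end{abstract}

\section{Introduction}

Shock waves and rarefaction waves are the building blocks of solutions to a hyperbolic system of conservation laws
\begin{equation}\label{CL}
u_t=f(u)_x,\qquad u=(u^1,\dots,u^n)^T.
\end{equation}
Temple \cite{T-83} showed that the shock and rarefaction curves of a family coincide exactly when the family is linearly degenerate or its rarefaction curves are straight lines. A system all of whose rarefaction curves are straight is said to be of {\it Temple class}.

Agafonov and Ferapontov \cite{AF-96} translated these notions into projective geometry. They attach to (\ref{CL}) the {\it congruence} of lines in $\mathbb P^{n+1}$ joining the points
\begin{equation}\label{yz}
y=(1,u,0),\qquad z=(0,f,1).
\end{equation}
The Temple class corresponds to congruences with planar developable surfaces. For $n=2$ the resulting classification is elementary. For $n=3$ the hard case is that of {\it nondiagonalizable} systems, which have no Riemann invariants. Their structure equations were computed in \cite{AF-99}, where examples were also constructed from cubic hypersurfaces in $\mathbb P^4$. The linearly degenerate ones were classified in \cite{AF-01}.

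In \cite{A-19}, Agafonov associated a ruled variety in $\mathbb P^{n+3}$ to any system with two additional conservation laws, and used projective duality to pass from one such system to another. His description of the Temple class \cite[Theorems 12 and 13]{A-19} says that nondiagonalizable 3-component systems of this class have five conservation laws and are dual to the systems defined by 3-webs of curves of maximal rank. The argument written there starts from a web, invokes the description of such webs by Blaschke and Walberer \cite{BW-34,BB-38}, and shows that the dual system is of Temple class. For the five conservation laws of an arbitrary system of this class, it refers to the computations of \cite{AF-99}.

In this paper we prove both directions using only linear algebra, the Poincar\'e lemma and uniqueness for linear ODEs. For a nondiagonalizable 3-component system of Temple class we show:
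\begin{itemize}
\item the squares of the characteristic forms can be scaled so that their differences are Hessians (Lemma \ref{key});
\item these Hessians give all the additional conservation laws, so that there are exactly five laws in total (Theorem \ref{five});
\item the rarefaction curves form a web of maximal rank, the system is dual to the system of this web, and every such web occurs (Theorem \ref{main}).
\end{itemize}
The new step is Lemma \ref{key}. The description of conservation laws by diagonal Hessians is classical (see \cite{JK-11}), as is the bound on the web rank \cite{BB-38}. The formula for the dual variety and the idea of part 2) of Theorem \ref{main} come from \cite{A-19}. We prove all of these below. Section \ref{cubic}, which is not used for the duality, gives a short proof of the theorem of Blaschke and Walberer that leads from the web to a cubic. Our account of \cite{AF-99,BB-38,BW-34} follows \cite{A-19} and \cite{P-22}.

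The mechanism can be seen on the associativity equation, written as in \cite{AF-01}:
$$
a_t=b_x,\qquad b_t=c_x,\qquad c_t=(b^2-ac)_x .
$$
Its characteristic speeds $\lambda_1,\lambda_2,\lambda_3$ are the roots of $\lambda^3+a\lambda^2-2b\lambda+c$, and its rarefaction curves are straight lines with directions $\xi_\alpha=(1,\lambda_\alpha,\lambda_\alpha^2)^T$. Let $\omega^\alpha$ be the dual coframe. Implicit differentiation gives the Hessian of $\lambda_1$ with respect to $(a,b,c)$:
$$
{\rm Hess}\,\lambda_1=h_2(\omega^2)^2-h_3(\omega^3)^2,\qquad
h_2=\frac{2(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)}{(\lambda_1-\lambda_3)^3},
$$
the other formulae following by cyclic permutation. Thus the differences of the three quadratic forms $h_\alpha(\omega^\alpha)^2$ are Hessians of conserved densities. We shall see that three such forms always exist.

\section{Conservation laws and dual ruled hypersurfaces}

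From now on $n=3$. All objects are smooth and are defined on a small ball $U$, which we shrink when necessary. Greek indices are taken modulo 3, and there is no summation convention. Given a frame $\xi_\alpha$ on $U$ with dual coframe $\omega^\alpha$, we put
$$
\eta_\alpha=\omega^{\alpha+1}\wedge\omega^{\alpha+2},\qquad \Omega=\omega^1\wedge\omega^2\wedge\omega^3,
$$
and define functions $c_\alpha$ and 1-forms $\psi_\alpha$ by
\begin{equation}\label{str}
d\omega^\alpha=c_\alpha\eta_\alpha+\omega^\alpha\wedge\psi_\alpha,\qquad \psi_\alpha(\xi_\alpha)=0.
\end{equation}
In particular $d\omega^\alpha\wedge\omega^\alpha=c_\alpha\Omega$.

System (\ref{CL}) is assumed {\it strictly hyperbolic}: the matrix $\nabla f$ has distinct real eigenvalues $\lambda_\alpha$. We take for $\xi_\alpha$ its right eigenvectors, whose integral curves are the {\it rarefaction curves}. The system is {\it nondiagonalizable} if none of the $c_\alpha$ vanishes.

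Let the rows $l^\alpha$ be left eigenvectors of $\nabla f$, scaled arbitrarily. Then $l^\alpha du$ is a nonzero multiple of $\omega^\alpha$, and $l^\alpha df=\lambda_\alpha l^\alpha du$. Consider the rows of 1-forms
$$
\theta_\alpha=l^\alpha\omega^\alpha .
$$
Up to a factor, $\theta_\alpha$ is the matrix of the quadratic form $(\omega^\alpha)^2$ applied to $du$. Multiplying rows by columns, we have
\begin{equation}\label{ann}
\theta_\alpha\wedge du=\theta_\alpha\wedge df=0.
\end{equation}

A {\it conservation law} is a form $B(u)dx+A(u)dt$ that is closed on all solutions. This means that $dA=v\,df$, where $v=\nabla B$. The combinations of $dx$, $dt$ and the three laws $u^idx+f^idt$ are exactly the laws with constant $v$. {\it Additional} laws are counted modulo these.

\begin{lemma}\label{hess}
A row $v(u)$ is the gradient of the density of a conservation law if and only if $dv=\sum b_\alpha\theta_\alpha$ for some functions $b_\alpha$.
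\end{lemma}
\begin{proof}
The condition on $v$ is that $v\,du$ and $v\,df$ be closed, that is, $dv\wedge du=dv\wedge df=0$. Scale $l^\alpha$ so that $l^\alpha du=\omega^\alpha$, and write $dv=\sum b_{\alpha\beta}l^\alpha\omega^\beta$. The two equations become $b_{\alpha\beta}=b_{\beta\alpha}$ and $\lambda_\alpha b_{\alpha\beta}=\lambda_\beta b_{\beta\alpha}$. Together they say that $(b_{\alpha\beta})$ is diagonal.
\end{proof}

Suppose there are two independent additional laws $B_kdx+A_kdt$, $k=1,2$. The lines joining $\hat y=(y,B_1,B_2)$ and $\hat z=(z,A_1,A_2)$ sweep out a 4-dimensional variety $\Sigma\subset\mathbb P^6$. Following \cite{A-19}, we call it the {\it ruled hypersurface} of the system, although its codimension is two. It is considered up to projective transformations. Its dual $\Sigma^*$ consists of the hyperplanes tangent to $\Sigma$.

\begin{definition}{\rm\cite{A-19}}
Two systems with two additional conservation laws are dual if their ruled hypersurfaces are projectively dual.
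\end{definition}

Since $\xi_\alpha\hat z=\lambda_\alpha\xi_\alpha\hat y$, the tangent space at a regular point of a generator is spanned by the five independent vectors $\hat y,\hat z,\xi_\alpha\hat y$. Put $v_k=\nabla B_k$ and
$$
\vec I_k=(B_k-v_ku,\ v_k,\ A_k-v_kf)\in\mathbb R^5 .
$$
The covectors $(\vec I_1,-1,0)$ and $(\vec I_2,0,-1)$ annihilate $\hat y,\hat z$ and $d\hat y$. Hence, after changing the signs of the last two coordinates, $\Sigma^*$ is swept out by the lines
\begin{equation}\label{dual}
\vec Z=\vec I_1Z'+\vec I_2Z'',\qquad [\vec Z:Z':Z'']\in\mathbb P^6.
\end{equation}
By the Leibniz rule, the differentials of these covectors annihilate $\hat y$ and $\hat z$. So $\Sigma$ is in turn dual to $\Sigma^*$ whenever $\dim\Sigma^*=4$. Finally, $d\vec I_k=(-dv_k\,u,\ dv_k,\ -dv_k\,f)$, so that
\begin{equation}\label{dI}
dv_k=\sum b_\alpha\theta_\alpha\quad\Longrightarrow\quad d\vec I_k=\sum b_\alpha P_\alpha\omega^\alpha,
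\qquad P_\alpha=(-l^\alpha u,\ l^\alpha,\ -l^\alpha f).
\end{equation}

\section{Abelian relations of 3-webs of curves in space}\label{webs}

The integral curves of any frame $\xi_\alpha$ form a {\it 3-web}. As in \cite{A-19}, we consider only webs for which no two of the $\xi_\alpha$ span an integrable distribution, so none of the $c_\alpha$ vanishes. An {\it Abelian relation} is a triple of differentials with
$$
dI_1+dI_2+dI_3=0,\qquad \xi_\alpha I_\alpha=0 .
$$
The {\it rank} of the web is the dimension of the space of such triples. Abelian relations correspond, via
\begin{equation}\label{abel}
dI_\alpha=p_{\alpha+1}\omega^{\alpha+1}-p_{\alpha+2}\omega^{\alpha+2},
\end{equation}
to triples of functions $p_\alpha$ satisfying $d(p_1\omega^1)=d(p_2\omega^2)=d(p_3\omega^3)$.

Wedging this common 2-form with each $\omega^\alpha$ shows that it equals $\sum c_\alpha p_\alpha\eta_\alpha$. Put $q_\alpha=\xi_\alpha p_\alpha$. Then (\ref{str}) gives
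\begin{equation}\label{dp}
dp_1=q_1\omega^1+p_1\psi_1+c_2p_2\omega^3-c_3p_3\omega^2
\end{equation}
and its cyclic permutations. Since the common 2-form is closed, we also have
\begin{equation}\label{rel}
c_1q_1+c_2q_2+c_3q_3=k_1p_1+k_2p_2+k_3p_3,
\end{equation}
where the $k_\alpha$ depend only on the frame.

\begin{lemma}\label{rank}
The rank is at most $5$. Suppose it equals $5$, and let $P_\alpha,Q_\alpha\in\mathbb R^5$ be the vectors formed by the $p_\alpha,q_\alpha$ of a basis of Abelian relations. Then at every point $P_1,P_2,P_3$ and any two of the $Q_\alpha$ form a basis of $\mathbb R^5$.
\end{lemma}
\begin{proof}
By (\ref{dp}), all derivatives of the $p$'s are linear combinations of the $p$'s and $q$'s. For $\beta\ne\alpha$, the derivative $\xi_\beta p_\alpha$ involves only the $p$'s. Hence
$\xi_\beta q_\alpha=\xi_\alpha(\xi_\beta p_\alpha)+[\xi_\beta,\xi_\alpha]p_\alpha$
is also a linear combination of the $p$'s and $q$'s. Applying $\xi_\alpha$ to (\ref{rel}) gives the same for $\xi_\alpha q_\alpha$.

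So $(p,q)$ satisfies a linear ODE along each curve and is determined by its value at any one point. By (\ref{rel}), this value is determined by $p_1,p_2,p_3$ and any two of the $q_\alpha$. Evaluation of these five quantities is therefore injective, and it is bijective if the rank is 5.
\end{proof}

Let the web have the maximal rank 5. Collect a basis of Abelian relations into vectors $\vec I_\alpha$, with $\vec I_1+\vec I_2+\vec I_3=0$. The {\it system of the web} \cite{A-19} is defined by the five conservation laws $\vec I_1dt+\vec I_2dx$. The substitution $t=X-T$, $x=-X-T$ turns these into $(\vec I_1-\vec I_2)dX+\vec I_3dT$, where
$$
d(\vec I_1-\vec I_2)=P_1\omega^1+P_2\omega^2-2P_3\omega^3,\qquad d\vec I_3=P_1\omega^1-P_2\omega^2 .
$$
Since the $P_\alpha$ are independent, three of the densities are local coordinates. We obtain a system of the form (\ref{CL}) with constant characteristic speeds $1,-1,0$ and two additional conservation laws. Its ruled hypersurface is (\ref{dual}), with the present $\vec I_1,\vec I_2$. Changing the basis or the integration constants changes this hypersurface by a projective transformation.

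\section{Nondiagonalizable systems of Temple class}

The rarefaction curves of the $\gamma$-th family are straight if and only if the direction of $\xi_\gamma$ is constant along them. Passing to annihilators, we see that a system is of Temple class if and only if
\begin{equation}\label{temple}
\mbox{the span }\langle l^\alpha,l^\beta\rangle\mbox{ is constant along }\xi_\gamma\mbox{ whenever }\{\alpha,\beta,\gamma\}=\{1,2,3\}.
\end{equation}

\begin{lemma}\label{key}
For a nondiagonalizable system of Temple class, the left eigenvectors can be scaled so that
$$
d\theta_1=d\theta_2=d\theta_3 .
$$
\end{lemma}
\begin{proof}
Start with $l^\alpha du=\omega^\alpha$. We have
$$
d\theta_1=l^1(c_1\eta_1+\omega^1\wedge\psi_1)+(\xi_3l^1)\eta_2-(\xi_2l^1)\eta_3 .
$$
By (\ref{temple}), $\xi_3l^1\in\langle l^1,l^2\rangle$ and $\xi_2l^1\in\langle l^1,l^3\rangle$. Since $\eta_2$ and $\eta_3$ are divisible by $\omega^1$, we get, for $\alpha=1$ and likewise for the other indices,
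$$
d\theta_\alpha=\sum_\beta m_{\alpha\beta}\,l^\beta\eta_\beta+\phi_\alpha\wedge\theta_\alpha,\qquad m_{\alpha\alpha}=c_\alpha\neq0,
$$
with scalar 1-forms $\phi_\alpha$. Differentiating (\ref{ann}) gives $d\theta_\alpha\wedge du=d\theta_\alpha\wedge df=0$, that is,
$\sum_\beta m_{\alpha\beta}=\sum_\beta\lambda_\beta m_{\alpha\beta}=0$.
So for each $\alpha$ the sum $\sum_\beta m_{\alpha\beta}\,l^\beta\eta_\beta$ is a nonzero multiple of
$$
\Theta=\sum_\beta\mu_\beta\, l^\beta\eta_\beta,\qquad \mu_\beta=\lambda_{\beta+1}-\lambda_{\beta+2}\ne0 .
$$
Keep $\Theta$ fixed and divide each $\theta_\alpha$ by the corresponding factor. With new forms $\phi_\alpha$ we obtain
\begin{equation}\label{norm}
d\theta_\alpha=\Theta+\phi_\alpha\wedge\theta_\alpha .
\end{equation}

For any 1-form $\zeta$ we have $\zeta\wedge\Theta=\sum\mu_\beta\,\zeta(\xi_\beta)\,l^\beta\,\Omega$. Hence there is a unique 1-form $\phi$ with $d\Theta=\phi\wedge\Theta$. The differential of (\ref{norm}) now reads
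\begin{equation}\label{comp}
(\phi_\alpha-\phi)\wedge\Theta=d\phi_\alpha\wedge\theta_\alpha .
\end{equation}
The right-hand side is a multiple of $l^\alpha$, so $\phi_\alpha-\phi$ is a multiple of $\omega^\alpha$. We may therefore take $\phi_\alpha=\phi$ in (\ref{norm}). Then (\ref{comp}) gives $d\phi\wedge\omega^\alpha=0$ for all $\alpha$, whence $d\phi=0$. Writing $\phi=dh$, we get $d(e^{-h}\theta_\alpha)=e^{-h}\Theta$ for all three $\alpha$. It remains to absorb the scalar factors into the $l^\alpha$.
\end{proof}

We use this scaling for the rest of the section.

\begin{theorem}\label{five}
A nondiagonalizable 3-component system of Temple class has exactly two additional conservation laws, and thus five in total. They can be chosen so that
\begin{equation}\label{laws}
dv_1=\theta_2-\theta_3,\qquad dv_2=\theta_3-\theta_1 .
\end{equation}
\end{theorem}
\begin{proof}
The right-hand sides of (\ref{laws}) are closed and independent, so Lemma \ref{hess} gives two additional laws. Conversely, let $\sum b_\alpha\theta_\alpha$ be closed:
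$$
\sum db_\alpha\wedge\theta_\alpha+(b_1+b_2+b_3)\,d\theta_1=0.
$$
Wedge this with $\omega^1$ and take the coefficient of $l^1$. Since $d\theta_1\wedge\omega^1=c_1l^1\Omega$, we get $b_1+b_2+b_3=0$. It follows that $db_\alpha\wedge\omega^\alpha=0$, say $db_\alpha=g_\alpha\omega^\alpha$. Then $0=d(g_\alpha\omega^\alpha)\wedge\omega^\alpha=g_\alpha c_\alpha\Omega$. So the $b_\alpha$ are constants with zero sum.
\end{proof}

In particular, the ruled hypersurface of such a system is determined up to projective equivalence.

\begin{theorem}\label{main}
1) The rarefaction curves of a nondiagonalizable 3-component system of Temple class form a web of maximal rank, and the system is dual to the system of this web.\\
2) Conversely, the system of any maximal rank 3-web of curves in space is dual to a nondiagonalizable system of Temple class.
\end{theorem}
\begin{proof}
1) By (\ref{dI}) and (\ref{laws}), the vectors defining the dual hypersurface (\ref{dual}) satisfy
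$$
d\vec I_1=P_2\omega^2-P_3\omega^3,\qquad d\vec I_2=P_3\omega^3-P_1\omega^1 .
$$
With $\vec I_3=-\vec I_1-\vec I_2$, their five components are therefore Abelian relations (\ref{abel}).

These relations are independent. Indeed, suppose a constant vector $(s,e,s')$, with $e\in\mathbb R^3$, annihilates all the $P_\alpha$. Then $e=su+s'f$. Differentiating along $\xi_\alpha$ gives $s+s'\lambda_\alpha=0$ for all $\alpha$, so $s=s'=0$ and $e=0$. By Lemma \ref{rank} the five relations form a basis. Hence (\ref{dual}) is the ruled hypersurface of the system of the web.

\smallskip
2) Take $P_\alpha,Q_\alpha$ as in Lemma \ref{rank}, regarded as rows. Choose the basis of Abelian relations so that, at a given point, the $P_\alpha$ are the three middle coordinate vectors and each $Q_\alpha$ has nonzero first coordinate. Near this point the middle blocks $l^\alpha$ of the $P_\alpha$ are independent. So there are unique columns $u,f$ with
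$$
P_\alpha=(-l^\alpha u,\ l^\alpha,\ -l^\alpha f).
$$
Equivalently, $P_\alpha y=P_\alpha z=0$ for $y,z$ as in (\ref{yz}). Differentiating and using (\ref{dp}), we find
$$
l^\alpha du=-(Q_\alpha y)\,\omega^\alpha,\qquad l^\alpha df=-(Q_\alpha z)\,\omega^\alpha .
$$
At the given point $u=0$, so $Q_\alpha y\ne0$ nearby. Hence $u$ is a coordinate system, and the $l^\alpha$ are left eigenvectors of $\nabla f$ with eigenvalues $Q_\alpha z/Q_\alpha y$. These eigenvalues are distinct, because any two of the $Q_\alpha$ are independent modulo $\langle P_1,P_2,P_3\rangle$.

Thus $u_t=f(u)_x$ is strictly hyperbolic and its rarefaction curves form the given web. In particular it is nondiagonalizable. The middle block of (\ref{dp}) gives (\ref{temple}), so it is of Temple class. By 1), it is dual to the system of the web.
\end{proof}

\section{Maximal rank webs and cubic hypersurfaces}\label{cubic}

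The duality is now proved. To complete the geometric picture we show that the triangles $P_1P_2P_3$ lie on a cubic. The result is due to Blaschke and Walberer \cite{BW-34}; see also \cite[Appendix B]{P-22}. The last step of our proof, cancellation of poles, is a device familiar from converses of Abel's theorem \cite{G-76}.

\begin{theorem}\label{BW}
For a web of rank $5$ there are a cubic form $F$ on $\mathbb R^5$ and a nowhere vanishing function $g$ on $U$ such that
$F(s_1P_1+s_2P_2+s_3P_3)=g\,s_1s_2s_3$ for all $s\in\mathbb R^3$.
\end{theorem}
\begin{proof}
Multiplying $\omega^\alpha$ by $|c_{\alpha+1}c_{\alpha+2}|^{1/2}$, we may assume $c_\alpha=\pm1$. Put $\psi=\psi_1+\psi_2+\psi_3$. By (\ref{str}), $d\eta_\alpha=-\psi(\xi_\alpha)\Omega$, so (\ref{rel}) becomes
\begin{equation}\label{rel2}
\sum c_\alpha Q_\alpha=\sum c_\alpha\psi(\xi_\alpha)P_\alpha .
\end{equation}
Differentiating (\ref{dp}) modulo $\langle P_1,P_2,P_3\rangle$ and using (\ref{rel2}), we get
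$(dQ_\alpha-2Q_\alpha\psi_\alpha)\wedge\omega^\alpha\equiv0$.

Let $\Delta=|\det(P_1,P_2,P_3,Q_1,Q_2)|$. By (\ref{rel2}), it is invariant under cyclic permutations of the indices. The five arguments contribute to $\xi_3\log\Delta$ the values on $\xi_3$ of $\psi_1$, $\psi_2$, $\psi$, $2\psi_1$, $2\psi_2$, respectively. These add up to $4\psi(\xi_3)$. Hence $d\log\Delta=4\psi$.

On $E=U\times\{s:s_1s_2s_3\neq0\}$ consider the map $w=\sum s_\alpha P_\alpha$. By Lemma \ref{rank} it is a submersion to $\mathbb R^5$. By (\ref{dp}) and (\ref{rel2}), its fibres are tangent to the vector field $V$ with $\omega^\alpha(V)=c_\alpha/s_\alpha$ and
$$
\frac{Vs_1}{s_1}=-\psi_1(V)-\psi(\xi_1)\,\omega^1(V)+\frac{c_1c_3s_2^2-c_1c_2s_3^2}{s_1s_2s_3},
$$
and cyclically. Summing the three formulae gives $V\log|s_1s_2s_3|=-2\psi(V)$. So $V$ annihilates $G=\Delta^{1/2}s_1s_2s_3$.

Let $\mathcal H_m$ be the space of functions on $E$ that are annihilated by $V$ and are homogeneous polynomials of degree $m$ in $s$. Any $H\in\mathcal H_m$ is locally a function of $w$. We claim that for $m\ge1$ its partial derivatives with respect to $w$ lie in $\mathcal H_{m-1}$.

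They are clearly annihilated by $V$. Denote by $H'$ the differential of $H$ with respect to $w$. Then $H'(P_\alpha)=\partial H/\partial s_\alpha$ is a polynomial of degree $m-1$. From $\xi_\alpha H=H'(\xi_\alpha w)$ and (\ref{dp}), we see that $s_\alpha H'(Q_\alpha)$ is a polynomial of degree $m$. So $H'(Q_\alpha)$ can have a pole only along $s_\alpha=0$. But $\sum c_\alpha H'(Q_\alpha)$ is a polynomial by (\ref{rel2}), so no such pole occurs. As the $P_\alpha$ and $Q_\alpha$ span $\mathbb R^5$, the claim follows.

The space $\mathcal H_0$ consists of constants, since on it $VH=\sum c_\alpha\xi_\alpha(H)/s_\alpha$. Hence the third derivatives of $G\in\mathcal H_3$ with respect to $w$ are constant. Applying Euler's identity $mH=H'(w)$ three times, we get $G=F(w)$ for a cubic form $F$ with constant coefficients.
\end{proof}

\begin{corollary}
The lines of the congruence of a nondiagonalizable 3-component system of Temple class are dual to planes that cut a fixed cubic hypersurface in $\mathbb P^4$ in triangles. Along a rarefaction curve, the plane turns about one side of its triangle.
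\end{corollary}
\begin{proof}
By (\ref{dI}), the line $yz$ is the annihilator of the plane $P_1P_2P_3$. Apply Theorems \ref{main} and \ref{BW}. By (\ref{dp}), the side $P_\alpha P_\beta$ is fixed along $\xi_\gamma$.
\end{proof}

This recovers the conclusion of \cite{A-19} that the construction of \cite{AF-99} yields all such systems.

\section{Concluding remarks}

\subsection{Conservation laws by quadratures}
The proof of Lemma \ref{key} is constructive. The scaling (\ref{norm}) and the form $\phi$ are obtained from the eigenvectors and eigenvalues of $\nabla f$ by algebraic operations and differentiation. The additional conservation laws, and with them the dual system, are then found by integrating closed 1-forms.

\subsection{Hamiltonian systems}
The paper \cite{A-19} also shows that Hamiltonian systems are autodual, and characterizes them by Legendre submanifolds in the variety of lines on a quadric. Those results are direct verifications, independent of the theorem on the Temple class, and we have not revisited them.

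\end{document}
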